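\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vs}{\underline{s}}
\newcommand{\vx}{\underline{x}}
\newcommand{\vy}{\underline{y}}
\newcommand{\E}{\mathbb E}
\newcommand{\Cw}{C_{\mathrm{win}}}
\newcommand{\CwM}{\hat C_{\mathrm{win}}}
\newcommand{\CwA}{\bar C_{\mathrm{win}}}
\newcommand{\Cl}{C_{\mathrm{list}}}

\begin{document}
\title{Symmetrizability and Capacity of\\ Sliding Window Adversarial Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
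\maketitle

\begin{abstract}
We consider arbitrarily varying channels in which both the transmitter and an oblivious jammer obey convex sliding window constraints. Dey, Jaggi, Langberg, Sarwate and Zhang gave sufficient conditions for the capacity to equal the list decoding capacity, and left open the characterization of when it is positive. We give this characterization for every ratio of the window lengths, up to boundary cases: the capacity is zero or the list decoding capacity, according to whether one symmetric channel can be imposed on all of the transmitter's inputs. The exception cannot be removed. On the boundary, a single channel with a single limiting ratio can have zero, full, or intermediate capacity. Our coding theorem allows windows that grow arbitrarily slowly. We also find the capacity, again up to boundary cases, for windows linear in the blocklength.
\end{abstract}

\section{Introduction}

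An arbitrarily varying channel (AVC) carries a codeword from a sender (Alice) to a receiver (Bob), while a jammer (James) selects the channel state at each time~\cite{monograph}. Dey, Jaggi, Langberg, Sarwate and Zhang~\cite{DJLSZ} introduced a version in which every $w_x$ consecutive inputs, and every $w_s$ consecutive states, must have their type in a prescribed convex set. For an oblivious jammer and windows between $\omega(\log n)$ and $o(n)$, they gave two sufficient conditions for the capacity $\Cw$ to equal the list decoding capacity $\Cl$ of the windowless channel. They left open the problem of a necessary and sufficient condition for a positive rate.

Without constraints the corresponding answer is classical. Ahlswede~\cite{Ahlswede} showed that the capacity is either zero or the randomized coding capacity. It is zero exactly when James can symmetrize the channel, by results of Ericson~\cite{Ericson} and Csisz\'ar and Narayan~\cite{CN}. Under a cost constraint on the whole block, positivity is decided by comparing the cost of symmetrization with James's budget, except in the case of equality~\cite{CN}.

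Our Theorem~\ref{thm:main} gives an answer of the same kind for sliding windows, for every limiting ratio $\alpha$ of $w_s$ to $w_x$. It contains both theorems of~\cite{DJLSZ}, and it shows that their conditions are not necessary, for two reasons. First, Alice can change her input distribution from window to window, so James cannot tailor the symmetric channel to it. Second, she can profit from bursts even when James's window is the longer one, provided $\alpha$ is not an integer. Theorem~\ref{thm:linear} treats windows of length $\Theta(n)$. Theorem~\ref{thm:boundary} shows that in the remaining boundary cases $\alpha$ does not determine positivity, and the capacity need not be $0$ or $\Cl$.

Our scheme keeps the three phases of~\cite{DJLSZ} and their idea of entering a bursty pattern gradually. Sending a short key to select a codebook is due to Ahlswede~\cite{Ahlswede}, and keys of constant size appear in work of Boche and N\"otzel~\cite{BN}. Our codewords have constant subblock composition, as in Tandon, Motani and Varshney~\cite{TMV}. The spoofing attack is Ericson's, and the two-step decoder for Theorem~\ref{thm:linear} follows~\cite{CN}. The result closest to that theorem is the capacity of AVCs with fixed time-varying parameters under one state cost, due to Pereg and Steinberg~\cite{PS}. Constrained list decoding is studied in~\cite{SG,ZJB}, and a block-restricted jammer in~\cite{ANB}. See~\cite{DJLSZ} for earlier window models.

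\section{Channel Model}

Let $\cX,\cS,\cY$ be finite alphabets and $W(y|x,s)$ a channel, used memorylessly. We write $\Delta(\cX)$ for the probability simplex, $\|\cdot\|$ for the $\ell_1$ norm, and $[n]=\{1,\dots,n\}$. Logarithms are binary. For $Q\in\Delta(\cS)$ put $W_Q(y|x)=\sum_sQ(s)W(y|x,s)$, and let $I(P,Q)$ be the mutual information across $W_Q$ with input $P$.

An AVC is a triple $\cA=(W,\Gamma,\Lambda)$, where $\Gamma\subseteq\Delta(\cX)$ and $\Lambda\subseteq\Delta(\cS)$ are closed and convex. We assume that their interiors $\Gamma^\circ,\Lambda^\circ$, taken in the affine hulls of the simplices, are nonempty. (The proofs in~\cite{DJLSZ} also use interior points. If $\Gamma$ is a single point, every codeword is periodic.) Let $\Lambda^{+\delta}$ be the set of distributions within distance $\delta$ of $\Lambda$. Let $\Lambda^{-\delta}$ be the set of distributions $Q$ such that every distribution within distance $\delta$ of $Q$ lies in $\Lambda$.

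A word $\vx\in\cX^n$ is \emph{admissible} if every window of $w_x$ consecutive symbols has its type in $\Gamma$. Admissibility of $\vs\in\cS^n$ is defined with $w_s$ and $\Lambda$. Throughout, $w_x,w_s\le n$ tend to infinity with $n$, and the limits
\[
\alpha=\lim w_s/w_x\in[0,\infty],\qquad a=\lim w_x/n,\qquad b=\lim w_s/n
\]
exist. A code consists of a privately randomized encoder from $[M]$ to admissible words and a deterministic decoder. James knows the code and picks an admissible $\vs$, possibly at random, without seeing the codeword. The capacities under maximal and average error are $\CwM\le\CwA$. We write $\Cw$ when they are equal.

\noindent\textbf{Relationship to the windowless model.}
The list decoding capacity of $\cA$ is $\Cl=\max_{P\in\Gamma}\min_{Q\in\Lambda}I(P,Q)$~\cite{SG}. For a channel $U$ from $\cX$ to $\cS$, let $PU$ be its output distribution under $P$, and let
\[
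V_U(y|x,x')=\sum_sU(s|x')W(y|x,s).
\]
Let $\cU$ be the set of $U$ for which $V_U$ is symmetric in $x,x'$. Call $V$ \emph{available} if $V=V_U$ for some $U\in\cU$. The available channels form a compact convex set. As in~\cite{DJLSZ}, $P$ is \emph{ECN-symmetrizable} if $PU\in\Lambda$ for some $U\in\cU$. The only coding theorem for AVCs that we use is~\cite[Theorem~1]{CN}: \emph{an unconstrained AVC with finite alphabets and $\cU=\emptyset$ has positive capacity for deterministic codes under average error.}

\noindent\textbf{Profiles.}
A \emph{profile} is a measurable map $P$ from an interval of $\mathbb R$ to a simplex. Its mean over a bounded subinterval $J$ is $P[J]$. For $0<r<\infty$, it is \emph{$(G,r)$-admissible} if $P[J]\in G$ for all subintervals $J$ of length $r$. For $r=0$ we require this for all positive lengths; for closed convex $G$ this means $P(t)\in G$ almost everywhere. For $r=\infty$ we require nothing. In the next definition, James's window is the unit of time.

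\begin{definition}\label{def:sym}
$\cA$ is \emph{$\alpha$-symmetrizable} if there is an available $V$ with the following property. For every $(\Gamma,1/\alpha)$-admissible profile $P$ on $\mathbb R$, there is a measurable map $t\mapsto U_t$ with $V_{U_t}=V$ such that $t\mapsto P(t)U_t$ is $(\Lambda,1)$-admissible. It is \emph{strictly} $\alpha$-symmetrizable if this holds with $\Lambda^{-\delta}$ in place of $\Lambda$ for some $\delta>0$.
\end{definition}

Here $V$ is chosen before $P$. For linear windows the order is reversed. Given $b>0$, call a profile $P$ on $[0,1]$ \emph{symmetrizable} if $t\mapsto P(t)U_t$ is $(\Lambda,b)$-admissible for some measurable $t\mapsto U_t\in\cU$. Call it \emph{strictly} symmetrizable if this holds with some $\Lambda^{-\delta}$. Finally, for $b\ge0$ put
\[
I_b(P)=\inf\Big\{\int_0^1I(P(t),Q(t))\,dt:\ Q\text{ is $(\Lambda,b)$-admissible on }[0,1]\Big\}.
\]

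\section{Main Results and Motivating Examples}

\begin{theorem}\label{thm:main}
Let $w_x,w_s=o(n)$.
\begin{enumerate}
\item[(a)] If $\cA$ is not $\alpha$-symmetrizable, then $\Cw=\Cl>0$.
\item[(b)] If $\cA$ is strictly $\alpha$-symmetrizable and $w_s=\omega(\log n)$, then $\Cw=0$.
\item[(c)] Let $w_s=\omega(\log n)$. A positive rate is achievable against the state constraint $\Lambda^{+\delta}$ for some $\delta>0$ if and only if $\cA$ is not $\alpha$-symmetrizable.
\end{enumerate}
\end{theorem}

The criterion often has a single-letter form. Write $\alpha=k+\theta$ with $k=\lfloor\alpha\rfloor$, and put
\begin{equation}\label{eq:Galpha}
\Gamma_\alpha=\Big\{\frac{(k+1)\theta A+k(1-\theta)B}{\alpha}:\ A,B\in\Delta(\cX),\ \theta A+(1-\theta)B\in\Gamma\Big\},
\end{equation}
with $\Gamma_0=\Delta(\cX)$ and $\Gamma_\infty=\Gamma$.

\begin{corollary}\label{cor:single}
If $\cA$ is $\alpha$-symmetrizable, then
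\begin{equation}\label{eq:star}
\text{for some available $V$, every $P\in\Gamma_\alpha$ has a $U$ with $V_U=V$ and $PU\in\Lambda$.}
\end{equation}
The converse holds if $Q\mapsto W_Q$ is injective, if $\alpha\in\{0,\infty\}$, or if $\Lambda=\{Q:\langle\ell,Q\rangle\le\lambda\}$ for a cost function $\ell$. In the last case, let
\[
\lambda_\alpha=\max_{P\in\Gamma_\alpha}\min_{U\in\cU}\langle\ell,PU\rangle\qquad(\lambda_\alpha=\infty\text{ if }\cU=\emptyset).
\]
For $w_x,w_s=o(n)$, we have $\Cw=\Cl$ if $\lambda<\lambda_\alpha$, and $\Cw=0$ if $\lambda>\lambda_\alpha$ and $w_s=\omega(\log n)$.
\end{corollary}

We always have $\Gamma\subseteq\Gamma_\alpha$, and for $\alpha\le1$ the set $\Gamma_\alpha$ is the set $\Gamma'(\alpha)$ of~\cite{DJLSZ}. Theorems~1 and~2 of~\cite{DJLSZ} assume that some member of $\Gamma$, respectively $\Gamma'(\alpha)$, is not ECN-symmetrizable. Either assumption contradicts~\eqref{eq:star}, so Theorem~\ref{thm:main}(a) contains both results.

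\begin{theorem}[Linear windows]\label{thm:linear}
Let $P$ range over the $(\Gamma,a)$-admissible profiles on $[0,1]$, and let $\sup\emptyset=0$.
\begin{enumerate}
\item[(a)] If $b=0<a$, then Theorem~\ref{thm:main}(a) and (b) hold with $\alpha=0$ and with $\sup_PI_0(P)$ in place of $\Cl$.
\item[(b)] If $b>0$, then
\[
\sup_{P\text{ not symmetrizable}}I_b(P)\ \le\ \CwM\ \le\ \CwA\ \le\sup_{P\text{ not strictly symmetrizable}}I_b(P).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\Lambda=\{Q:g(Q)\le\lambda\}$, with $g$ convex and continuous and $\lambda>\min g$. In either sense, symmetrizability at a level $\lambda'<\lambda$ implies strict symmetrizability at $\lambda$. So for $w_s=\omega(\log n)$, Theorem~\ref{thm:main} gives the capacity for all but at most one $\lambda$. In Theorem~\ref{thm:linear}(b), the upper bound at $\lambda$ is at most the lower bound at any $\lambda'<\lambda$. The lower bound is monotone, so the two agree for all but countably many $\lambda$.
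\end{remark}

One might hope to delete the word ``strictly'' from Theorem~\ref{thm:main}, or at least to show that the capacity is always $0$ or $\Cl$. Neither is possible.

\begin{theorem}[The boundary]\label{thm:boundary}
There are an AVC with $\Cl=1$ and three choices of window lengths, all in $[\omega(\log n),o(n)]$ and all with $\alpha=1$, for which, respectively,
\[
\Cw=0,\qquad \Cw=1,\qquad\text{and}\qquad \tfrac12\le\CwM\le\CwA<1.
\]
\end{theorem}

\subsection{Case studies}

\noindent\textbf{$\bullet$ The bit-flip channel.}
Let $y=x\oplus s$, with relative weights at most $w<1/2$ for Alice and $p<1/2$ for James. The members of $\cU$ are the binary symmetric channels, so the least cost of symmetrizing $P$ is $\min\{P(0),P(1)\}$. By~\eqref{eq:Galpha}, $\Gamma_\alpha=\{P:P(1)\le p_\alpha\}$, where
\[
p_\alpha=\frac{\lfloor\alpha\rfloor w+\min\{w,\alpha-\lfloor\alpha\rfloor\}}{\alpha}\qquad(0<\alpha<\infty).
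\]
For windows in $[\omega(\log n),o(n)]$, the capacity is therefore $H(p(1-w)+w(1-p))-H(p)$ if $p<p_\alpha$, and zero if $p>p_\alpha$. The threshold equals $w$ at integers and exceeds $w$ elsewhere. For $w=0.1$ and $p=0.12$, the capacity is zero at $\alpha=1$, positive at $\alpha=3/2$, and zero at $\alpha=2$.

\noindent\textbf{$\bullet$ Every input distribution can be symmetrizable.}
Let $y=x+s$ with $\cX=\{0,1\}$ and $\cS=\{0,1,2\}$. Take $\Gamma=\Delta(\cX)$ and $\Lambda=\{Q:|\E_Qs-1|\le1/4\}$. The members of $\cU$ are $s=x'+\mathrm{Bernoulli}(\nu)$, and $V_U$ determines $\nu$. The choice $\nu=P(0)$ gives $\E s=1$. Thus every $P$ is ECN-symmetrizable, and neither theorem of~\cite{DJLSZ} applies. No single $\nu$ serves both point masses, so~\eqref{eq:star} fails, and $\Cw=\Cl>0$ for all sublinear windows. If $b>0$, however, every profile is strictly symmetrizable and $\Cw=0$. So $w_s=o(n)$ is needed in Theorem~\ref{thm:main}(a).

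\noindent\textbf{$\bullet$ The logarithmic scale matters.}
Let $\cX=\cS=\{0,1\}^2$, $\Gamma=\Delta(\cX)$ and $\Lambda=\{Q:Q(s_1=1)\le3/4\}$. The output is $(x_2+s_2,y_0,y_1)$, where $y_{x_1}=s_1$ and $y_{1-x_1}$ is a fresh fair bit. The first output depends on $x_2$ under every $Q$, so $\Cl>0$. Taking $s_1$ fair and $s_2=x_2'$ shows strict $\alpha$-symmetrizability for every $\alpha$. Now let $w_s\le\frac12\log n$, and let Alice hold $x_1$ fixed for $\lceil n^{3/4}\rceil$ steps. With probability tending to one, the track $y_{1-x_1}$ contains $w_s$ consecutive ones. The track $y_{x_1}$ never does. So she can send any fixed number of bits in $o(n)$ steps, and Lemma~\ref{lem:key} below then achieves $\Cl$. Thus the hypothesis $w_s=\omega(\log n)$ in Theorem~\ref{thm:main}(b) cannot be dropped. We do not determine the exact criterion for $w_s=O(\log n)$.

\section{Common Tools}

Fix a rational $P_0\in\Gamma^\circ$ and $\rho>0$ such that the closed ball of radius $\rho$ about $P_0$ lies in $\Gamma^\circ$. Then $P_0$ has full support, and by convexity
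\begin{equation}\label{eq:margin}
\text{every point within $\eta\rho$ of $(1-\eta)\Gamma+\eta P_0$ lies in $\Gamma^\circ$}\qquad(0<\eta\le1).
\end{equation}
Weak convergence means weak-$*$ convergence in $L^\infty$. The measurable maps from an interval into a compact convex subset of Euclidean space form a compact metrizable space in this topology. Each map $P\mapsto P[J]$ is continuous on it.

\subsection{Random codewords}

Let $P$ be $(\Gamma,a)$-admissible on $[0,1]$. For a large integer $d$, put $\eta=d^{-1/2}$ and $J_j=[\frac{j-1}d,\frac jd)$. For $j\in[d]$, choose a type $P_j$ with denominator $d$ within $|\cX|/d$ of $(1-\eta)P[J_j]+\eta P_0$. Each $P_j$ has full support. The step profile $P^{(d)}$ equal to $P_j$ on $J_j$ tends to $P$ in $L^1$ as $d\to\infty$.

Let $n'\le n$ be a multiple of $d^2$ with $n-n'=o(n)$. Cut $[n']$ into $d$ equal \emph{segments}, and each segment into blocks of length $d$. Let $j(i)$ be the segment containing $i$. Let $\mu$ be the law of a word whose blocks are independent, those in segment $j$ being uniform among the words of type $P_j$. The usual bound on the size of a type class~\cite{CK} gives
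\begin{equation}\label{eq:dom}
\mu(\vx)\le(d+1)^{|\cX|n'/d}\prod_{i\le n'}P_{j(i)}(x_i).
\end{equation}

\begin{lemma}\label{lem:words}
Let $R<I_b(P)$. For each sufficiently large $d$ there is $c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(i)] If $n-n'=o(w_x)$, every extension to length $n$ of a word in the support of $\mu$ is admissible. If $a=0$, all $P_j$ lie in $\Gamma^\circ$.
\item[(ii)] The segment types $Q_1,\dots,Q_d$ of any admissible $\vs$ form a $(\Lambda^{+\eta},b)$-admissible step profile.
\item[(iii)] There are sets $\cL(\vy)\subseteq\cX^{n'}$ with $\mu(\cL(\vy))\le2^{-n(R+c)}$ for all $\vy$, such that $\Pr(\vx\notin\cL(\vy))\le2^{-cn}$ when $\vx\sim\mu$ is sent against any admissible $\vs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a>0$, a window cuts at most two segments. Its type is therefore within $O(1/d)+o(1)$ of $(1-\eta)P[J]+\eta P_0$ for some $J$ of length $a$, and~\eqref{eq:margin} applies. If $a=0$, then $P[J_j]\in\Gamma$, so $P_j\in\Gamma^\circ$. Each window type is then within $o(1)$ of the convex hull of the $P_j$.

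(ii) If $b>0$, the mean of the step profile over an interval of length $b$ is within $O(1/d)+o(1)$ of a window type of $\vs$. If $b=0$, windows tile each segment up to $o(n)$ positions, so $Q_j$ is within $o(1)$ of $\Lambda$.

(iii) Choose $\gamma>0$ with $R+2\gamma<I_b(P)$. For large $d$,
\begin{equation}\label{eq:rate}
\int_0^1I(P^{(d)},Q)\,dt\ge R+2\gamma\quad\text{for all $(\Lambda^{+\eta},b)$-admissible }Q.
\end{equation}
Indeed, counterexamples for infinitely many $d$ would have a weak limit point $Q$, which is $(\Lambda,b)$-admissible. Replacing $P^{(d)}$ by $P$ changes their integrals by $o(1)$. The functional $Q\mapsto\int I(P,Q)$ is convex and $L^2$-continuous, hence weakly lower semicontinuous. We would get $I_b(P)\le R+2\gamma$.

Let $\cL(\vy)$ consist of the $\vx$ whose empirical mutual information with $\vy$, computed in each segment and then averaged, is at least $R+\gamma$. For the transmitted word, the joint type in segment $j$ is an average over independent blocks, with mean $P_j(x)W_{Q_j}(y|x)$. Hoeffding's inequality, (ii) and~\eqref{eq:rate} give the bound on $\Pr(\vx\notin\cL(\vy))$. Under the product law in~\eqref{eq:dom}, the method of types bounds the probability of $\cL(\vy)$ by $\mathrm{poly}(n)2^{-n'(R+\gamma)}$. Take $d$ so large that $|\cX|\log(d+1)/d<\gamma/2$.
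\end{proof}

\begin{lemma}\label{lem:key}
In this setting let $R,\varepsilon>0$ and $M=\lceil2^{nR}\rceil$. There is $K_0$ such that, for each fixed $K\ge K_0$ and all large $n$, there are words $\vx(m,\kappa)$, $m\in[M]$, $\kappa\in[K]$, in the support of $\mu$ with the following property. If $\kappa$ is uniform and known to Bob, his error is at most $2\varepsilon$ for every $m$ and every admissible $\vs$.
\end{lemma}

\begin{proof}
Draw the words independently from $\mu$. Bob looks for a unique $m$ with $\vx(m,\kappa)\in\cL(\vy)$. For fixed $m$ and $\vs$, the error probabilities for the $K$ keys are independent random variables with mean at most $3\cdot2^{-cn}$. So at least $k$ of them exceed $\varepsilon$ with probability at most $2^K(3\cdot2^{-cn}/\varepsilon)^k$. Choose $k$ with $ck>R+\log|\cS|$, take a union bound over $(m,\vs)$, and put $K_0=k/\varepsilon$.
\end{proof}

The constants $c$ and $K_0$ do not depend on the choice of $n'=n-o(n)$.

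\subsection{Two attacks}

\begin{lemma}\label{lem:spoof}
Let $V_1,\dots,V_n$ be available, and let $E$ be a set of codewords that has probability $p$ under a uniform message. Suppose that for each $\vx'\in E$ there are state distributions $q_i$ with $W_{q_i}(y|x)=V_i(y|x,x_i')$, such that independent states $s_i\sim q_i$ are admissible with probability at least $1-\beta$. Then James can force average error at least $\frac12(p^2-1/M)-\beta$.
\end{lemma}

\begin{proof}
James draws an independent copy $(m',\vx')$ of Alice's pair $(m,\vx)$. If $\vx'\in E$, he draws the states described, and otherwise he uses a fixed admissible word. The event $\{\vx,\vx'\in E,\ m\ne m'\}$ has probability at least $p^2-1/M$. On it the output law $\prod_iV_i(y_i|x_i,x_i')$ is invariant under exchanging the pairs, so Bob errs with conditional probability at least $1/2$. Replacing inadmissible state words by the fixed one changes the error by at most $\beta$.
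\end{proof}

Let $P_{\vx}$ be the profile on $[0,1]$ that equals the point mass at $x_i$ on $[\frac{i-1}n,\frac in)$.

\begin{lemma}\label{lem:limit}
Consider codes of rate at least $R>0$ whose average error tends to zero. There are a $(\Gamma,a)$-admissible $P$ on $[0,1]$ and a subsequence along which $\liminf\Pr(P_{\vx}\in B)>0$ for every weak neighborhood $B$ of $P$. Moreover, $R\le I_b(P)$.
\end{lemma}

\begin{proof}
By compactness, the laws of $P_{\vx}$ converge along a subsequence. Take $P$ in the support of the limit. It has the neighborhood property, and so it is a limit of codeword profiles with $n\to\infty$. If $a>0$, an interval of length $a$ is approximated by windows. If $a=0$, any interval is asymptotically tiled by windows. Hence $P$ is admissible.

Fix a $(\Lambda,b)$-admissible $Q$. James applies the construction of $\mu$ to $(Q,\Lambda,b)$, with $n'=d^2\lfloor n/d^2\rfloor$ and types $Q_j$. His words are admissible by the argument for Lemma~\ref{lem:words}(i). Let $\overline W$ be the resulting channel on the first $n'$ positions. Its one-letter marginals are $W_{Q_{j(i)}}$. By~\eqref{eq:dom}, it is at most $2^{n'\gamma_d}$ times their product, where $\gamma_d=|\cS|\log(d+1)/d$.

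Condition on $P_{\vx}\in B$. The error still tends to zero, and the message has entropy at least $\log M-O(1)$. Let $\bar P_j$ be the conditional mean type of segment $j$. Then
\[
I(\vx;y_1,\dots,y_{n'})\le\E\log\frac{\overline W(y_1,\dots,y_{n'}|\vx)}{\prod_{i\le n'}(\bar P_{j(i)}W_{Q_{j(i)}})(y_i)}\le n'\gamma_d+\frac{n'}d\sum_jI(\bar P_j,Q_j).
\]
The remaining outputs carry $O(1)$ bits. Apply Fano's inequality, let $n\to\infty$, and shrink $B$. This gives $R\le\gamma_d+\frac1d\sum_jI(P[J_j],Q_j)$. As $d\to\infty$, the right side tends to $\int I(P,Q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We assume only $b=0$, and so prove Theorem~\ref{thm:linear}(a) as well. When $a=0$, the supremum of $I_0(P)$ over admissible $P$ equals $\Cl$. To see this, take a saddle point of $I$ on $\Gamma\times\Lambda$ and use its two components as constant profiles. Put $r=1/\alpha$.

\subsection{Theorem~\ref{thm:main}: Achievability}

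By Lemma~\ref{lem:key}, Alice only has to deliver a key of constant size. She will do so by simulating a finite unconstrained AVC $\cB_D$ that does not depend on $n$.

Let $D$ be a multiple of the denominator of $P_0$. A \emph{pattern} is an array $u=(u_{jl})$ over $\cX$ with rows $j\in[D^2]$ and columns $l\in\mathbb Z_D$. Its profile $P_u$ equals the type of row $j$ on $[\frac{j-1}D,\frac jD)$ and equals $P_0$ outside $[0,D)$. The inputs of $\cB_D$ are the patterns for which $P_u$ is $(\Gamma^\circ,r)$-admissible.

Choose a polytope $\Lambda_D$ with $\Lambda^{+1/D}\subseteq\Lambda_D\subseteq\Lambda^{+2/D}$. Consider the arrays $q=(q_{jl})$ of state distributions in which the mean entry over any $D$ consecutive rows lies in $\Lambda_D$. They form a polytope $\mathcal Q_D$. On input $u$ and array $q$, let the output be $(j,l,y)$ with probability
\begin{equation}\label{eq:aux}
D^{-3}\,W_{q_{jl}}(y|u_{jl}).
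\end{equation}
The states of $\cB_D$ are the vertices of $\mathcal Q_D$. Since~\eqref{eq:aux} is affine in $q$, mixtures of states correspond to points of $\mathcal Q_D$.

\begin{lemma}\label{lem:aux}
If $\cB_D$ is symmetrizable for every $D$, then $\cA$ is $\alpha$-symmetrizable.
\end{lemma}

\begin{proof}
\emph{Step 1: One symmetric channel.} Symmetrizability of $\cB_D$ gives arrays $q(u)\in\mathcal Q_D$ such that, for all inputs $u,u'$ and all $j,l$,
\[
W_{q_{jl}(u')}(\cdot|u_{jl})=W_{q_{jl}(u)}(\cdot|u'_{jl}).
\]
The left side depends on $u$ only through $u_{jl}$, and the right side depends on $u'$ only through $u'_{jl}$. So the common value is a symmetric function $V_{jl}(\cdot|u_{jl},u'_{jl})$ of the two letters. Any pattern whose rows all have type $P_0$ is an input, so every letter occurs at $(j,l)$ in some input. Hence $V_{jl}$ is defined on all of $\cX^2$, it is available, and
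\begin{equation}\label{eq:rigid}
W_{q_{jl}(u)}(y|x)=V_{jl}(y|x,u_{jl})\quad\text{for every input $u$ and all }x,y.
\end{equation}
Let $V^{(D)}$ be the mean of the $V_{jl}$. Restrict to a subsequence of $D$ along which $V^{(D)}$ converges. The limit $V$ is available. We show that it serves every $(\Gamma,r)$-admissible profile $P$.

\emph{Step 2: Tapering.} For an integer $L$, put
\[
P^L=\varphi P+(1-\varphi)P_0,\qquad\varphi(t)=(1-L^{-1/2})(1-|t|/L)^+.
\]
Then $P^L=P_0$ outside $[-L,L]$, and $P^L\to P$ pointwise. If $0<r<\infty$, then $\varphi$ varies by at most $r/L$ on an interval $J$ of length $r$. So $P^L[J]$ is within $2r/L$ of the convex set $(1-L^{-1/2})\Gamma+L^{-1/2}P_0$. If $r=0$, all means of $P^L$ lie in that set. In both cases~\eqref{eq:margin} shows that, for large $L$, the ball of radius $\rho L^{-1/2}/2$ about each of these means lies in $\Gamma^\circ$. If $r=\infty$, there is no constraint to check.

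Fix such an $L$ and let $D$ be large. Cut $[-L,L)$ into $2LD$ cells of length $1/D$. For cell $j$, choose a row $(u_{jl})_l$ whose type is within $|\cX|/D$ of the mean of $P^L$ on the cell. For $0\le\sigma\le D^2-2LD$ and $\omega\in\mathbb Z_D$, form a pattern $u^{\sigma,\omega}$ by putting $u_{jl}$ at $(j+\sigma,l+\omega)$ and giving all other rows type $P_0$. The discretization moves the relevant means by $O(1/D)$, so all these patterns are inputs of $\cB_D$.

\emph{Step 3: Averaging over shifts.} Let $\bar q_{jl}$ be the mean of $q_{j+\sigma,l+\omega}(u^{\sigma,\omega})$ over uniform $(\sigma,\omega)$. The law of $(j+\sigma,l+\omega)$ is within $2L/D$ of uniform in total variation. So~\eqref{eq:rigid} gives
\[
W_{\bar q_{jl}}(y|x)=V^{(D)}(y|x,u_{jl})+O(L/D).
\]
By convexity, the mean of $\bar q$ over any $D$ consecutive rows lies in $\Lambda_D$. For $t$ in cell $j$, define a distribution on $\cX\times\cS$ by
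\[
\Pi_t(x',s)=\frac1D\sum_{l:\,u_{jl}=x'}\bar q_{jl}(s).
\]
Its state marginal is $(\Lambda_D,1)$-admissible on $[-L,L)$, since the mean over a unit interval is a convex combination of two means over $D$ whole cells. Its input marginal tends to $P^L$ in $L^1$ as $D\to\infty$.

Take a weak limit point as $D\to\infty$. Extend it arbitrarily outside $[-L,L)$, and take a weak limit point as $L\to\infty$. The result $\Pi$ has input marginal $P$ and a $(\Lambda,1)$-admissible state marginal, and almost everywhere
\[
\sum_s\Pi_t(x',s)W(y|x,s)=P(t)(x')\,V(y|x,x').
\]
Put $U_t(s|x')=\Pi_t(x',s)/P(t)(x')$. Where the denominator vanishes, and on the exceptional null set, use the corresponding row of a fixed $U$ with $V_U=V$. This satisfies Definition~\ref{def:sym}.
\end{proof}

Now suppose that $\cA$ is not $\alpha$-symmetrizable, and fix $D$ for which $\cB_D$ is not symmetrizable. Fix a $(\Gamma,a)$-admissible $P$ on $[0,1]$, a rate $0<R<I_0(P)$, and $\varepsilon>0$. Take $d$ and $K_0$ from Lemmas~\ref{lem:words} and~\ref{lem:key}. By~\cite[Theorem~1]{CN}, $\cB_D$ has a code of some length $N$ with $K\ge K_0$ messages and average error at most $\varepsilon$. None of these constants depends on $n$.

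\noindent\textbf{Phase-I (Message):}
Alice draws $\kappa$ uniformly from $[K]$ and sends the word $\vx(m,\kappa)$ of Lemma~\ref{lem:key}. Its length $n'$ is the largest multiple of $d^2$ that leaves room for the other phases.

\noindent\textbf{Phase-II (Guards):}
By \emph{idle} symbols we mean repetitions of a fixed word of type $P_0$. If $\alpha>0$, Alice sends $w_x$ idle symbols before each pattern of Phase-III. If $\alpha=0$, there are no guards. Any positions left over at the end are idle.

\noindent\textbf{Phase-III (Key):}
Alice encodes $\kappa$ as $N$ inputs of $\cB_D$. She sends each pattern row by row, repeating each row $e=\lfloor w_s/D^2\rfloor$ times. Thus $D$ consecutive rows occupy $D^2e=w_s-O(1)$ positions.

We first check the input constraint. If $\alpha=0$, then $n-n'=O(w_s)=o(w_x)$, and Lemma~\ref{lem:words}(i) applies. If $\alpha>0$, then $a=0$ and $n-n'=O(w_x+w_s)=o(n)$. A window that meets no pattern has type within $o(1)$ of the convex hull of $P_0,P_1,\dots,P_d\in\Gamma^\circ$. A window that meets a pattern $u$ otherwise contains only idle symbols. Its type is within $o(1)$ of some $P_u[J]$ with $|J|=r$ or, if $r=0$, of the convex hull of the values of $P_u$. All these points lie in a fixed compact subset of $\Gamma^\circ$. So the codewords are admissible for large $n$.

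For each pattern, Bob picks $(j,l)$ uniformly and reads the output $y$ at a uniformly chosen one of the $e$ positions carrying entry $(j,l)$. Then $(j,l,y)$ has law~\eqref{eq:aux}, where $q_{jl}$ is the type of $\vs$ on those positions. The mean of $q$ over $D$ consecutive rows is within $o(1)$ of a window type of $\vs$, so $q\in\mathcal Q_D$. Given $\vs$ and $\kappa$, the $N$ samples are independent. Bob therefore recovers $\kappa$ with error at most $\varepsilon$, and $m$ with error at most $3\varepsilon$, for every $m$ and every admissible $\vs$.

To make the decoder deterministic, output its most likely answer given $\vy$. Whenever that answer is wrong, the randomized decoder is wrong with probability at least $1/2$. So the maximal error is at most $6\varepsilon$ for all large $n$. As $\varepsilon$ is arbitrary, $\CwM\ge\sup_PI_0(P)\ge\Cl$.

Finally, $\Cl>0$. Otherwise $I(P_0,Q)=0$ for some $Q\in\Lambda$, so $W_Q(y|x)$ does not depend on $x$. Then $U_t(\cdot|x')=Q$ would satisfy Definition~\ref{def:sym}.

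\subsection{Theorem~\ref{thm:main}: Converse}

Lemma~\ref{lem:limit} gives $\CwA\le\sup_PI_0(P)$, which completes (a).

For (b), take $V$ and $\delta\in(0,1)$ from Definition~\ref{def:sym}, and let $\vx'$ be any codeword. Extend it to $\mathbb Z$ by $x'_i=x'_{i+w_x}$ for $i\le0$ and $x'_i=x'_{i-w_x}$ for $i>n$. All window types stay in $\Gamma$. Cut $\mathbb Z$ into blocks of length $h$, where $h=w_x$ if $\alpha=\infty$ and $h=1$ otherwise. In both cases $h=o(w_s)$. Identify position $i$ with $[\frac{i-1}{w_s},\frac i{w_s})$. Let $T(t)$ be the type of the block containing $t$, and put $P=(1-\frac\delta8)T+\frac\delta8P_0$.

For large $n$, uniformly in $\vx'$, the profile $P$ is $(\Gamma,r)$-admissible. If $\alpha=\infty$, its values lie in $\Gamma$. If $\alpha=0$, nothing is required. Otherwise the means of $T$ over intervals of length $r$ are within $o(1)$ of window types, and~\eqref{eq:margin} applies.

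Take the map $U_t$ provided for $P$, and let $\bar U_i$ be its mean over the block containing $i$. Put $q_i=\bar U_i(\cdot|x_i')$, so that $W_{q_i}(y|x)=V(y|x,x_i')$. On each block, the mean of $q_i$ is within $\delta/4$ of the mean of $P(t)U_t$. So the expected type of each state window is within $\delta/4+O(h/w_s)\le\delta/2$ of $\Lambda^{-\delta}$. By Hoeffding's inequality, independent states $s_i\sim q_i$ are inadmissible with probability at most
\[
2n|\cS|\exp\big(-\delta^2w_s/(2|\cS|^2)\big)=o(1).
\]
Lemma~\ref{lem:spoof} with $p=1$ gives average error at least $1/4-o(1)$ whenever $M\ge2$.

For (c), if $\cA$ is $\alpha$-symmetrizable, then each $(W,\Gamma,\Lambda^{+\delta})$ is strictly so, and (b) applies. Conversely, suppose that all these AVCs have zero capacity. By (a) they are $\alpha$-symmetrizable, with channels $V_\delta$. Choose a sequence $\delta\to0$ along which $V_\delta$ converges to some $V$. For each admissible $P$, a weak limit point of the corresponding maps $U_t$ satisfies Definition~\ref{def:sym} for $\cA$ and $V$. \qed

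\subsection{Proof of Corollary~\ref{cor:single}}

We claim that $\Gamma_\alpha$ is the set of means of $(\Gamma,1/\alpha)$-admissible profiles over unit intervals. This is clear for $\alpha\in\{0,\infty\}$. Otherwise rescale time so that Alice's window has length $1$ and the interval is $[0,\alpha]$. The $1$-periodic profile equal to $A$ on $[0,\theta)$ and $B$ on $[\theta,1)$ realizes the point in~\eqref{eq:Galpha}.

Conversely, take an admissible profile. If $\theta=0$, its mean on $[0,\alpha]$ lies in $\Gamma=\Gamma_\alpha$. If $k=0$, let $A$ and $B$ be its means on $[0,\theta)$ and $[\theta,1)$. In the remaining case, let $A$ be its mean on $\bigcup_{j=0}^k[j,j+\theta)$ and $B$ its mean on the rest of $[0,\alpha]$. For $j\in[k]$, give the window $[j-1,j]$ weight $\frac{k+1-j}{k(k+1)}$ and the window $[j-1+\theta,j+\theta]$ weight $\frac j{k(k+1)}$. The weights sum to one. Each piece defining $A$ gets total weight $\frac1{k+1}$, and each piece defining $B$ gets $\frac1k$. Thus $\theta A+(1-\theta)B$ is a convex combination of window means and lies in $\Gamma$. This proves the claim.

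Suppose that $\cA$ is $\alpha$-symmetrizable. Realize a given member of $\Gamma_\alpha$ as the mean of an admissible $P$ on $[0,1]$. The conditional law of $s$ given $x'$ under $\int_0^1P(t)(x')U_t(s|x')\,dt$ is then a $U$ as in~\eqref{eq:star}, with rows of zero mass filled in as before.

Now assume~\eqref{eq:star}. If $Q\mapsto W_Q$ is injective, then $V$ determines $U$, and by the claim the constant map $U_t=U$ works. If $\alpha\in\{0,\infty\}$, then $P(t)\in\Gamma_\alpha$ almost everywhere. We take for $U_t$ the solution of~\eqref{eq:star} for $P(t)$ with least Euclidean norm, which is a measurable choice. For a single cost, \eqref{eq:star} implies $\lambda\ge\lambda_\alpha$. Whenever $\lambda_\alpha<\infty$, the minimax theorem gives one $U\in\cU$ with $\langle\ell,PU\rangle\le\lambda_\alpha$ for all $P\in\Gamma_\alpha$. This constant map shows $\alpha$-symmetrizability for $\lambda\ge\lambda_\alpha$, and strict $\alpha$-symmetrizability for $\lambda>\lambda_\alpha$. Apply Theorem~\ref{thm:main}. \qed

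\section{Proof of Theorem~\ref{thm:linear}}

Part (a) was proved above, so let $b>0$.

\subsection{Theorem~\ref{thm:linear}: Achievability}

Let $P$ be admissible and not symmetrizable, and let $0<R<I_b(P)$. Use Lemma~\ref{lem:words} with $n'=d^2\lfloor n/d^2\rfloor$, padding the words arbitrarily.

\noindent\textbf{A pairwise test.}
Call a tuple of channels $(U_1,\dots,U_d)$ \emph{affordable} if the step profile $(P_jU_j)_j$ is $(\Lambda^{+\eta},b)$-admissible. For large $d$, no affordable tuple lies in $\cU^d$. Otherwise, since $P^{(d)}\to P$ in $L^1$, a weak limit point of such tuples would symmetrize $P$. Fix such a $d$. As the tuple ranges over the affordable ones, the arrays
\[
F_j(x,x',y)=P_j(x)P_j(x')V_{U_j}(y|x,x')
\]
form a compact convex set. Since the $P_j$ have full support, this set misses the subspace of arrays symmetric in $x,x'$. By separation there is an array $\tau_j(x,x',y)$, antisymmetric in $x,x'$, with $\langle\tau,F\rangle\ge1$ on the set. Put $\tau(\vx,\vx',\vy)=\sum_{i\le n'}\tau_{j(i)}(x_i,x_i',y_i)$.

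Fix $\vx'$ in the support of $\mu$ and an admissible $\vs$. By Lemma~\ref{lem:words}(ii), the conditional types of $\vs$ given $\vx'$ on the segments are affordable. If $\vx\sim\mu$ is sent, then $\E\tau(\vx,\vx',\vy)=(n'/d)\langle\tau,F\rangle\ge n'/d$ for the corresponding $F$. After decreasing $c$, Hoeffding's inequality gives
\begin{equation}\label{eq:test}
\Pr\big(\tau(\vx,\vx',\vy)\le0\big)\le2^{-cn}.
\end{equation}

\noindent\textbf{The code.}
Fix $\varepsilon>0$, an integer $k$ with $ck>R+\log|\cS|$, and an integer $K\ge2k/\varepsilon$. Let $M=\lceil2^{nR}\rceil$, and draw independent words $\vx(\iota)\sim\mu$ for $\iota\in[M]\times[K]$. Alice sends $\vx(m,\kappa)$ with $\kappa$ uniform. Bob looks for an index $\iota$ such that $\vx(\iota)\in\cL(\vy)$, and $\tau(\vx(\iota),\vx(\iota'),\vy)>0$ for every other $\iota'$ with $\vx(\iota')\in\cL(\vy)$. By antisymmetry there is at most one.

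Fix $\vs$ and an ordered set $A$ of $2k$ indices. Send each $\vx(\iota)$, $\iota\in A$, with independent channel noise, and call the output $\vy_\iota$. Suppose that all $2k$ decodings fail. We build a sequence $(\iota_1,\iota_1'),\dots,(\iota_k,\iota_k')$. Let $\iota_t$ be the first member of $A$ that has not yet appeared; there is one, since at most $2k-2$ indices have appeared. Choose $\iota_t'$ so that one of the following holds:
\begin{enumerate}
\item $\iota_t'=\iota_t$ and $\vx(\iota_t)\notin\cL(\vy_{\iota_t})$;
\item $\iota_t'$ appeared in an earlier pair and $\tau(\vx(\iota_t),\vx(\iota_t'),\vy_{\iota_t})\le0$;
\item $\iota_t'\ne\iota_t$ is new and $\vx(\iota_t')\in\cL(\vy_{\iota_t})$.
\end{enumerate}
For a fixed sequence, condition on the words and outputs involved in the earlier steps. By Lemma~\ref{lem:words}(iii) and~\eqref{eq:test}, step $t$ has probability at most $2^{-cn}$ in the first two cases and $2^{-n(R+c)}$ in the third. There are at most $2k$ choices of $\iota'_t$ in the first two cases and $MK$ in the third. Summing over sequences, all $2k$ decodings fail with probability at most $((2k+2K)2^{-cn})^k$.

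This probability is the expected product of the $2k$ error probabilities given the codebook. So they all exceed $\varepsilon$ with probability at most $\varepsilon^{-2k}((2k+2K)2^{-cn})^k$. Take a union bound over $\vs$, $m$ and $A\subseteq\{m\}\times[K]$. By the choice of $k$, some codebook has no such triple. Its maximal error is at most $\varepsilon+2k/K\le2\varepsilon$.

\subsection{Theorem~\ref{thm:linear}: Converse}

Let $R>0$ be achievable, and take $P$ from Lemma~\ref{lem:limit}. It suffices to show that $P$ is not strictly symmetrizable. Suppose that it is, with $U_t$ and $\delta$. Let $\bar U_i\in\cU$ be the mean of $U_t$ on $[\frac{i-1}n,\frac in)$. For a codeword $\vx'$ put $q_i=\bar U_i(\cdot|x'_i)$.

As $P'\to P$ weakly, $\int_J(P'(t)-P(t))U_t\,dt\to0$ for each $J$. By equicontinuity in the endpoints, the convergence is uniform in $J$. Since $b>0$, there is a neighborhood $B$ of $P$ such that, for large $n$ and $P_{\vx'}\in B$, every state window has expected type within $\delta/2$ of $\Lambda^{-\delta}$. By Hoeffding's inequality, Lemma~\ref{lem:spoof} applies with $V_i=V_{\bar U_i}$, $E=\{\vx':P_{\vx'}\in B\}$ and $\beta=o(1)$. Along the subsequence, $p$ is bounded away from zero, and hence so is the error. This is a contradiction. \qed

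\section{Proof of Theorem~\ref{thm:boundary}}

Let $\cX=\{\pm1\}^2$, $\cS=\{\pm1\}^3$ and $y=x+(s_1,s_2)$. Let $\Gamma$ be given by $\|\E x\|_\infty\le1/4$. Writing $\E s=(v_1,v_2,h)$, let $\Lambda$ be given by
\begin{equation}\label{eq:tetra}
|v_1+v_2|-\tfrac12\ \le\ h\ \le\ \tfrac12-|v_1-v_2|.
\end{equation}
Both sets are convex and have the uniform distribution in their interior. Comparing the inputs $x'$ and $-x'$ shows that $U\in\cU$ exactly when it sets $(s_1,s_2)=x'$. The coordinate $s_3$ is free.

An output coordinate reveals its input unless it is $0$. For uniform inputs it is $0$ with probability $1/2$, so $I(P,Q)\ge1$ for uniform $P$ and every $Q$. Uniform states give two erasure channels with erasure probability $1/2$. Thus $\Cl=1$.

\noindent\textbf{Capacity zero.}
Take $w_x=w_s=2\lfloor\sqrt n\rfloor$. James copies a codeword into $(s_1,s_2)$ and alternates $s_3$. Every window has $h=0$ and satisfies~\eqref{eq:tetra}, so Lemma~\ref{lem:spoof} gives $\Cw=0$.

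\noindent\textbf{A profile that James cannot copy for long.}
Let $k\ge2$ be an integer and $r=1+1/k$. Let $f$ be $2$-periodic, with values $0,r/2,0,-r/2$ on the four half-unit intervals of $[0,2)$. Let $P(t)$ have independent coordinates with means $f(t)$ and $f(t+\frac12)$. The integral of $f$ over any interval is at most $r/4$ in absolute value. Hence $P$ is $(\Gamma,r)$-admissible, and it remains so if we make it uniform after some time.

Suppose that James copies $P$, with windows of length one. Let $Z_i\in[-\frac12,\frac12]$ be the integral of $\E s_3$ over $[\frac i2,\frac{i+1}2]$. For integers $j$, the window $[j,j+1]$ has $|v_1+v_2|=r/2$, and the window $[j+\frac12,j+\frac32]$ has $|v_1-v_2|=r/2$. So~\eqref{eq:tetra} forces
\[
Z_{2j}+Z_{2j+1}\ge\tfrac1{2k},\qquad Z_{2j+1}+Z_{2j+2}\le-\tfrac1{2k}.
\]
Thus $Z_{2j}-Z_{2j+2}\ge1/k$. Summing over $0\le j\le2k-2$ gives $Z_0-Z_{4k-2}>1$, which is impossible. So $P$ cannot be symmetrized on $[0,2k]$.

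\noindent\textbf{Capacity one.}
Take $w_s=\lfloor\sqrt n\rfloor$ and $w_x=\lceil(1+1/k)w_s\rceil$. For fixed $k$, the AVC is not $(1/r)$-symmetrizable. Theorem~\ref{thm:main}(a) gives codes of rate $1-1/k$ and maximal error at most $1/k$ for all $n\ge n_k$. Let $k=k(n)\to\infty$ so slowly that $n\ge n_{k(n)}$. Then $\alpha=1$, and with Lemma~\ref{lem:limit} we get $\Cw=1$.

\noindent\textbf{Intermediate capacity: Achievability.}
Take $w_s=\lfloor n/(4k)\rfloor$ and $w_x=\lceil(1+1/k)w_s\rceil$. Use the profile above for the first $2k$ state windows, and the uniform distribution for the other $2k$. Rescaled to $[0,1]$, this profile is admissible, is not symmetrizable, and has $I_b(P)\ge1/2$. For fixed $k$, Theorem~\ref{thm:linear}(b) gives rate $1/2-1/k$ and maximal error at most $1/k$ for all large $n$. Again let $k(n)\to\infty$ slowly, with $k(n)\le\log n$. The windows lie in the required range, $\alpha=1$, and $\CwM\ge1/2$.

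\noindent\textbf{Intermediate capacity: Converse.}
Put $\delta=w_x/w_s-1=(1+o(1))/k$, so that $\delta\to0$ and $\delta w_s\to\infty$. For a codeword $\vx'$, let $v(i)\in\mathbb R^2$ be its mean over the $w_s$ positions starting at $i$. Call this window \emph{heavy} if $\|v(i)\|_\infty>1/7$. Call $\vx'$ \emph{light} if it has at most $1/(100\delta)$ pairwise disjoint heavy windows. We show that James can copy every light codeword when $n$ is large.

Each state window lies in an input window, so $\|v(i)\|_\infty\le\frac{1+\delta}4+\delta$. Put $A^\pm(i)=|v_1(i)\pm v_2(i)|$. Then $A^++A^-=2\|v\|_\infty\le\frac12+\frac52\delta$. Define
\[
h(i)=24\delta\Big[\big(A^+(i)-\tfrac13\big)^+-\big(A^-(i)-\tfrac13\big)^+\Big].
\]
This satisfies both inequalities in~\eqref{eq:tetra} with slack at least $\delta$. Indeed, if both $A^\pm\le1/3$, the slack is at least $1/6$. If $A^+>1/3$, then $A^-<\frac16+\frac52\delta$, so the upper inequality has slack $\frac13-O(\delta)$ or more. The slack in the lower inequality decreases with $A^+$ and is at least $4\delta-\frac52\delta$. The case $A^->1/3$ is symmetric.

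Since $\|v(i+1)-v(i)\|_\infty\le2/w_s$, we have $w_s|h(i+1)-h(i)|\le96\delta$. If window $i$ is not heavy, then $\|v(i)\|_\infty$ and $\|v(i+1)\|_\infty$ are at most $1/6$, so $h(i)=h(i+1)=0$. Define
\[
z_i=h(1)\quad(1\le i\le w_s),\qquad z_{i+w_s}=z_i+w_s\big(h(i+1)-h(i)\big)\quad(1\le i\le n-w_s).
\]
The mean of $z$ over window $i$ is $h(i)$. The windows starting at $i,i+w_s,\dots$ are disjoint, so for a light codeword $|z_i|\le|h(1)|+0.96\le1$. Choose the signs $s_3$ greedily, keeping their partial sums within $1$ of those of $z$. Their window means are within $2/w_s\le\delta$ of $h(i)$. With $(s_1,s_2)=\vx'$, this is an admissible state word.

By Lemma~\ref{lem:spoof}, reliable codes of rate $R>0$ use light codewords with probability $o(1)$. Now let James use independent uniform states, which are admissible with probability $1-o(1)$. Condition on the codeword not being light. Tell Bob the locations of $\lceil1/(100\delta)\rceil$ disjoint heavy windows, and for each a coordinate and sign that make it heavy. This takes $O(k\log n)=o(n)$ bits. The windows cover at least $(1-o(1))n/400$ positions.

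Given this information, the indicated coordinate has average entropy at most $H(4/7)$ on those positions, by concavity. The channel consists of $2n$ independent erasure channels, each conveying half the entropy of its input. Fano's inequality gives
\[
R\le1-\frac{1-H(4/7)}{800}<1.
\]
This completes the proof. \qed

\begin{remark}
For small fixed $\delta=1/k$, this AVC is not $\frac1{1+\delta}$-symmetrizable. Yet every admissible word shorter than $w_s/(100\delta)$ is light and can be copied. So even for one fixed AVC, no bounded number of windows suffices to test Definition~\ref{def:sym} for all $\alpha$.
\end{remark}

\begin{thebibliography}{12}

\bibitem{monograph} B.~K. Dey, S.~Jaggi, M.~Langberg, A.~D. Sarwate, and Y.~Zhang, ``Codes for adversaries: Between worst-case and average-case jamming,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~21, no.~3--4, 2024.

\bibitem{DJLSZ} B.~K. Dey, S.~Jaggi, M.~Langberg, A.~D. Sarwate, and Y.~Zhang, ``Sliding window adversarial channels,'' arXiv:2504.19773, 2025.

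\bibitem{Ahlswede} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, pp.~159--175, 1978.

\bibitem{Ericson} T.~Ericson, ``Exponential error bounds for random codes in the arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~1, pp.~42--48, 1985.

\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~2, pp.~181--193, 1988.

\bibitem{BN} H.~Boche and J.~N\"otzel, ``Positivity, discontinuity, finite resources, and nonzero error for arbitrarily varying quantum channels,'' \emph{J. Math. Phys.}, vol.~55, 122201, 2014.

\bibitem{TMV} A.~Tandon, M.~Motani, and L.~R. Varshney, ``Subblock-constrained codes for real-time simultaneous energy and information transfer,'' arXiv:1506.00213, 2015.

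\bibitem{PS} U.~Pereg and Y.~Steinberg, ``The arbitrarily varying channel with colored Gaussian noise,'' arXiv:1901.00929, 2019.

\bibitem{SG} A.~D. Sarwate and M.~Gastpar, ``List-decoding for the arbitrarily varying channel under state constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, pp.~1372--1384, 2012.

\bibitem{ZJB} Y.~Zhang, S.~Jaggi, and A.~J. Budkuley, ``Tight list-sizes for oblivious AVCs under constraints,'' arXiv:2009.03788, 2020.

\bibitem{ANB} C.~Arendt, J.~N\"otzel, and H.~Boche, ``Reliable communication over arbitrarily varying channels under block-restricted jamming,'' arXiv:1805.09753, 2018.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\end{thebibliography}
\end{document}
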